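\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\loc}{\mathrm{loc}}

\allowdisplaybreaks

\begin{document}

\title[Finite Morse index solutions on Carnot groups]{Liouville theorems for finite Morse index solutions of the Lane--Emden equation on Carnot groups and their cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of $-\Delta_pu=|u|^{q-1}u$ that are stable outside a compact set, where $\Delta_p$ is the $p$-sub-Laplacian of a Carnot group of step $r$ and homogeneous dimension $Q>p\ge2$. On the Heisenberg group with $p=2$, the supercritical range has been reached through a monotonicity formula that requires cylindrical symmetry.

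We prove, without symmetry, that all such solutions vanish when $q$ is below the Joseph--Lundgren exponent of dimension $Q$ and different from the Folland--Stein exponent. This holds on every Carnot group if $p=2$, for every $p\ge 2$ in step two, and in general if $(r-2)p<2r$. It also holds for the Dirichlet problem in any open cone, however irregular. If $(p-1)Q\le p(p+3)$, the classification of exponents is complete: a nonzero entire solution of this kind exists exactly at the Folland--Stein exponent. For $p=2$ and every supercritical $q$, we show that positive solutions stable outside a compact set exist if and only if positive stable solutions do. The proofs obtain finite energy from an iteration over level sets, and the Pohozaev identity from second differences along the dilations, with no pointwise estimate of the gradient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

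Let $\G$ be a Carnot group of step $r$ and homogeneous dimension $Q$, with dilations $\delta_\lambda$ and horizontal gradient $X=(X_1,\dots,X_m)$. Let $2\le p<Q$ and $q>p-1$. This paper is about the problem
\begin{equation}\label{eq_main}
-\Delta_pu=|u|^{q-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\qquad \Delta_pu=\sum_{i=1}^mX_i\big(|Xu|^{p-2}X_iu\big).
\end{equation}
Here $\Omega$ is a \emph{cone}, that is, a nonempty open set with $\delta_\lambda\Omega=\Omega$ for all $\lambda>0$. The main case is $\Omega=\G$, where there is no boundary condition. Solutions may change sign, and nothing is assumed about their growth at infinity. We denote by $\rho$ the Carnot--Carath\'eodory distance from the origin, by $B_R$ the ball $\{\rho<R\}$, and we put
\[
p^*=\frac{pQ}{Q-p},\qquad \alpha=\frac{p}{q-p+1},\qquad T_\lambda u=\lambda^\alpha u\circ\delta_\lambda .
\]
The rescalings $T_\lambda$ preserve \eqref{eq_main}. The Folland--Stein exponent is $q=p^*-1$, and the Joseph--Lundgren exponent of dimension $Q$ is
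\begin{equation}\label{eq_qc}
q_c(Q,p)=
\begin{cases}
+\infty,&\text{if }(p-1)Q\le p(p+3),\\[1mm]
p-1+\dfrac{p^2}{Q-p-2-2\sqrt{\frac{Q-1}{p-1}}},&\text{if }(p-1)Q>p(p+3).
\end{cases}
\end{equation}
Since $p^*-1=p-1+p^2/(Q-p)$, we have $p^*-1<q_c(Q,p)$.

In $\R^N$ the theory is well developed. For $p=2$, Bahri and Lions \cite{BL} excluded bounded nonzero solutions of finite Morse index in the subcritical range. Farina \cite{Farina} then proved that solutions stable outside a compact set vanish whenever $q<q_c(N,2)$ and $q\ne2^*-1$, the upper threshold being the one found by Joseph and Lundgren \cite{JL}. For $p>2$, Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV} treated the subcritical range and the radial supercritical solutions, and Le \cite{Le} recently completed the supercritical range. Dirichlet problems in regular Euclidean cones were studied for $p=2$ by Dupaigne, Farina and Petitt \cite{DFP}, who exclude every $q>1$ in a half-space.

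On noncommutative groups much less is known. Chen and Liao used a monotonicity formula to carry Farina's theorem to Baouendi--Grushin operators \cite{CL25} and to the Heisenberg group $\Hn$ \cite{CL24}. On $\Hn$ that formula is valid for cylindrical functions $u=u(|z|,t)$; see the account of Shi \cite{Shi}. Shi observed that no symmetry is needed when $u$ is stable in the whole of $\Hn$ and $q<q_c(Q,2)$. He also proved that, for $n\ge5$, nonzero stable cylindrical solutions exist exactly when $q\ge q_{\mathrm{cyl}}(n)$, for a new exponent with
\begin{equation}\label{eq_shi}
q_c(Q,2)<q_{\mathrm{cyl}}(n)<q_c(Q-2,2).
\end{equation}
We know of no proof of the supercritical Liouville theorem for solutions on $\Hn$ that are neither cylindrical nor globally stable. Nor do we know of one on general Carnot groups, or for the $p$-sub-Laplacian with $p>2$.

\smallskip
The role of the symmetry is easy to see. Take the horizontal gradient $\nabla_z+\frac12(Jz)\partial_t$ on $\Hn$, where $J$ is the complex structure, and the gauge $\nu=(|z|^4+16t^2)^{1/4}$. On $\{\nu=1\}$ one has
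\[
Xu\cdot X\nu=|z|^2Zu+4t\,\Theta u,\qquad Z=z\cdot\nabla_z+2t\partial_t,\qquad\Theta=Jz\cdot\nabla_z .
\]
The derivative of the rescaled energy in the monotonicity formula is therefore the integral over $\{\nu=1\}$ of
\[
|z|^2(Zu+\alpha u)^2+4t\,(Zu+\alpha u)\,\Theta u .
\]
The last term vanishes for cylindrical $u$ and has no sign in general.

We do without this formula. As in \cite{Le}, we reduce the Liouville theorem to finiteness of the energy and a Pohozaev identity, through an intermediate statement in which only the smallness of $\rho^\alpha|u|$ at infinity is assumed. For $p=2$, an earlier use of decay estimates in this problem is in \cite{DF}. In \cite{Le} the energy is bounded by comparison with radial barriers and by gradient estimates. These tools do not transfer to a group. Already on $\Hn$ the sub-Laplacian of a function of $\nu$ carries the factor $|X\nu|^2$, which vanishes on the center, so such a function cannot dominate the nonlinearity there. We iterate over the level sets of $u$ instead, using only Hardy's inequality.

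The Pohozaev identity raises a second difficulty. Its usual proof multiplies the equation by the derivative of $u$ along the dilations; see \cite{GL,GV} for $p=2$. That derivative involves every layer of the Lie algebra, and the horizontal energy does not control it. We observe instead that $h\mapsto T_{e^h}u$ is a curve of critical points of the energy. If this curve has H\"older exponent larger than $1/2$ at $h=0$, the derivative of the energy along it must vanish there, and this is the Pohozaev identity. A second-difference estimate gives such an exponent when
\begin{equation}\label{eq_step}
(r-2)\,p<2r .
\end{equation}
Condition \eqref{eq_step} holds for every $p$ if $r\le2$, and for every $r$ if $p=2$. Second differences were used in the regularity theory on the Heisenberg group by Domokos \cite{Domokos}. With $s$ in place of $1/r$, condition \eqref{eq_step} becomes the condition $s>\frac12-\frac1p$ in Ortega's Pohozaev identity for the fractional $p$-Laplacian \cite{Ortega}.

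\smallskip
We write $W^{1,p}$ for the horizontal Sobolev space and $W_0^{1,p}(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $W^{1,p}(\G)$. A \emph{local solution} in an open set $D$ is a function $u\in W^{1,p}_\loc(D)\cap L^\infty_\loc(D)$ such that
\begin{equation}\label{eq_weak}
\int|Xu|^{p-2}Xu\cdot X\varphi=\int|u|^{q-1}u\,\varphi\qquad\text{for all }\varphi\in C_c^\infty(D).
\end{equation}
A \emph{solution} of \eqref{eq_main} is a function $u\in L^\infty_\loc(\G)$ which is a local solution in $\Omega$ and satisfies $\zeta u\in W_0^{1,p}(\Omega)$ for all $\zeta\in C_c^\infty(\G)$. In particular $u=0$ almost everywhere outside $\Omega$. For $\Omega=\G$ the two notions coincide, and we speak of \emph{entire} solutions. The second variation at $u$ is
\[
\cQ_u(\varphi)=\int|Xu|^{p-2}|X\varphi|^2+(p-2)\int|Xu|^{p-4}(Xu\cdot X\varphi)^2-q\int|u|^{q-1}\varphi^2 ,
\]
where the second integrand is taken to be zero on $\{Xu=0\}$.

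\begin{definition}
The \emph{Morse index} of $u$ in $D$ is the supremum of the dimensions of the subspaces of $C_c^\infty(D)$ on which $\cQ_u$ is negative definite. If it is zero, $u$ is \emph{stable} in $D$. A solution of \eqref{eq_main} is \emph{stable outside a compact set} if it is stable in $\Omega\setminus\overline{B_{R_0}}$ for some $R_0>0$.
\end{definition}

Solutions of finite Morse index are stable outside a compact set. Otherwise there would be infinitely many test functions with disjoint supports on which $\cQ_u$ is negative.

\begin{theorem}\label{thm_main}
Let $2\le p<Q$ satisfy \eqref{eq_step}, let $\Omega\subseteq\G$ be any cone, and let
\[
p-1<q<q_c(Q,p),\qquad q\ne p^*-1 .
\]
If a solution $u$ of \eqref{eq_main} is stable outside a compact set, and in particular if it has finite Morse index, then $u=0$.
\end{theorem}

For $\Omega=\G=\R^N$ this recovers the theorems of \cite{Farina,DFSV,Le}. On $\Hn$ it covers the whole group and the half-spaces $\{t>0\}$ and $\{x_1>0\}$, for all $2\le p<Q$. No regularity of $\partial\Omega$ is required, so characteristic points need no separate treatment.

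The supercritical part of Theorem \ref{thm_main} follows from the next statement, which involves neither stability nor $q_c$. Its Euclidean case with $\Omega=\R^N$ and $q>\frac{N(p-1)}{N-p}$ is \cite[Thm.~2]{Le}. We say that $u$ has \emph{finite energy} if $|Xu|$ and $u/\rho$ belong to $L^p(\G)$ and $u\in L^{q+1}(\G)$.

\begin{theorem}\label{thm_gap}
Let $2\le p<Q$ and $q>p-1$. There is $\varepsilon_*=\varepsilon_*(\G,p,q)>0$ such that, in any cone, every solution of \eqref{eq_main} with
\begin{equation}\label{eq_small}
\lim_{R\to\infty}\big\|\rho^\alpha u\big\|_{L^\infty(\G\setminus B_R)}<\varepsilon_*
\end{equation}
has finite energy. If in addition \eqref{eq_step} holds and $q\ne p^*-1$, then $u=0$.
\end{theorem}

The exponent $p^*-1$ is a true exception in every group.

\begin{theorem}\label{thm_crit}
Let $2\le p<Q$ and $q=p^*-1$. Every solution of \eqref{eq_main} that is stable outside a compact set has finite energy. Moreover, there is a positive entire solution whose Morse index is at most one.
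\end{theorem}

In low dimensions Theorems \ref{thm_main} and \ref{thm_crit} together decide every exponent.

\begin{corollary}\label{cor_low}
Let $2\le p<Q$ satisfy \eqref{eq_step} and $(p-1)Q\le p(p+3)$. A nonzero entire solution that is stable outside a compact set exists if and only if $q=p^*-1$.
\end{corollary}

For $p=2$ this applies to all Carnot groups with $3\le Q\le10$, among them $\mathbb H^1,\dots,\mathbb H^4$, the Engel group and the Cartan group.

When $q_c(Q,p)$ is finite it is optimal in $\R^N$ \cite{Farina,Le}. On $\Hn$ with $p=2$ and $n\ge5$, the existence result behind \eqref{eq_shi} shows that it cannot be replaced by any number larger than $q_{\mathrm{cyl}}(n)$. We do not compute the exact threshold on a general group. We prove that, at every supercritical exponent, the question reduces to one about stable solutions.

\begin{theorem}\label{thm_reduce}
Let $2\le p<Q$ satisfy \eqref{eq_step}, and let $q>p^*-1$.
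\begin{enumerate}[label=\rm(\roman*)]
\item If some nonzero entire solution is stable outside a compact set, then there is a nonzero stable local solution in $\G\setminus\{0\}$.
\item Let $p=2$. A positive entire solution that is stable outside a compact set exists if and only if a positive entire solution that is stable in all of $\G$ exists.
\end{enumerate}
\end{theorem}

Theorem \ref{thm_main} also yields an interior estimate in terms of the Morse index, in the spirit of \cite{BL}. Here $d$ is the Carnot--Carath\'eodory distance.

\begin{corollary}\label{cor_bound}
Let $p$ and $q$ be as in Theorem \ref{thm_main}, and let $k\ge0$ be an integer. There is $C=C(\G,p,q,k)$ such that every local solution of Morse index at most $k$ in an open set $D\subsetneq\G$ satisfies
\[
|u(x)|\le C\,d(x,\G\setminus D)^{-\alpha}\qquad\text{for all }x\in D .
\]
\end{corollary}

Section \ref{sec_prelim} recalls the facts we need about Carnot groups and proves an estimate for dilations. Sections \ref{sec_stab} and \ref{sec_decay} turn stability into integral estimates and then into pointwise decay. Section \ref{sec_energy} contains the iteration over level sets. Section \ref{sec_poho} establishes the Pohozaev identity and proves Theorems \ref{thm_main} and \ref{thm_gap}. Section \ref{sec_beyond} proves Corollary \ref{cor_bound} and Theorem \ref{thm_reduce}, and Section \ref{sec_crit} proves Theorem \ref{thm_crit}.

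Integrals and norms without a domain are taken over $\G$ with respect to Haar measure. The letter $C$ denotes positive constants whose value may vary.

\section{Preliminaries}\label{sec_prelim}

We identify $\G$ with Euclidean space by exponential coordinates; see \cite{BLU} for background. The distance $d$ is left invariant, $d(\delta_\lambda x,\delta_\lambda y)=\lambda d(x,y)$, closed balls are compact, and $|\delta_\lambda E|=\lambda^Q|E|$. We use the following known results.

\begin{enumerate}[label=(F\arabic*)]
\item On each compact set, $d(x,y)\le C|x-y|^{1/r}$ \cite{NSW}. A function $\eta$ that is $L$-Lipschitz for $d$ satisfies $|X\eta|\le L$ almost everywhere \cite{GN}.
\item For $v\in W^{1,p}(\G)$ one has $\|v\|_{p^*}\le C\|Xv\|_p$. If $B$ is a ball, $W^{1,p}_0(B)$ embeds compactly in $L^p(B)$. See \cite{Folland,HK}.
\item Let $v\in W^{1,p}_\loc(\G)$ with $|Xv|\in L^p(\G)$, and let $g$ be the Hardy--Littlewood maximal function of $|Xv|$. Then $\|g\|_p\le C\|Xv\|_p$, and
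\[
|v(x)-v(y)|\le C\,d(x,y)\big(g(x)+g(y)\big)
\]
for all $x,y$ outside a null set. This follows from the Poincar\'e inequality \cite{Jerison}; see \cite[Sections 3 and 11]{HK}.
\item Local solutions are locally H\"older continuous, with interior H\"older norms controlled by their supremum. A nonnegative local solution in a connected open set is either positive or identically zero \cite{CDG}.
\end{enumerate}

A \emph{cutoff} is a compactly supported $d$-Lipschitz function with values in $[0,1]$. We often use
\[
\eta_R=\min\{1,(2-\rho/R)_+\},\qquad |X\eta_R|\le 2\rho^{-1}\mathbf 1_{\{R\le\rho\le2R\}} .
\]
Let $u$ be a solution of \eqref{eq_main}. By density, \eqref{eq_weak} holds for all compactly supported $\varphi\in W_0^{1,p}(\Omega)$. This includes $\varphi=G(u)\eta$ when $\eta$ is a cutoff and $G$ is piecewise $C^1$ with $G(0)=0$. If $u$ is stable in $\Omega\setminus\overline{B_{R_0}}$, the inequality $\cQ_u(\varphi)\ge0$ extends in the same way to those $\varphi$ that are supported in $\{\rho>R_0\}$. We shall also use the elementary inequality
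\begin{equation}\label{eq_mono}
\big(|a|^{p-2}a-|b|^{p-2}b\big)\cdot(a-b)\ge2^{2-p}|a-b|^p,\qquad a,b\in\R^m .
\end{equation}

Write $\|v\|_*=\|v/\rho\|_p$.

\begin{lemma}\label{lem_dil}
Let $v\in W^{1,p}_\loc(\G)$ with $|Xv|\in L^p(\G)$. Then
\begin{equation}\label{eq_dil}
\|v\circ\delta_{e^h}-v\|_*\le C h^{1/r}\|Xv\|_p\qquad\text{for }0<h\le1 .
\end{equation}
If moreover $\|v\|_*<\infty$, then Hardy's inequality
\begin{equation}\label{eq_hardy}
\|v\|_*\le C_H\|Xv\|_p
\end{equation}
holds. Both constants depend only on $\G$ and $p$.
\end{lemma}

\begin{proof}
If $\rho(x)=1$, then $|\delta_{e^h}x-x|\le Ch$, so $d(\delta_{e^h}x,x)\le Ch^{1/r}$ by (F1). By homogeneity, $d(\delta_{e^h}x,x)\le Ch^{1/r}\rho(x)$ for every $x$. Hence (F3) gives
\[
\rho^{-1}|v\circ\delta_{e^h}-v|\le Ch^{1/r}\big(g+g\circ\delta_{e^h}\big)\quad\text{almost everywhere},
\]
and \eqref{eq_dil} follows on taking $L^p$ norms. A change of variables gives $\|v\circ\delta_e\|_*=e^{1-Q/p}\|v\|_*$. So \eqref{eq_dil} with $h=1$ yields $(1-e^{1-Q/p})\|v\|_*\le C\|Xv\|_p$. Since $p<Q$, this is \eqref{eq_hardy}.
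\end{proof}

Let $u$ be a solution, $\eta$ a cutoff, $\beta\ge1$ and $w=|u|^\beta$. Testing \eqref{eq_weak} with $|u|^{p(\beta-1)}u\,\eta^p$ and applying Young's inequality gives
\begin{equation}\label{eq_cacc}
\int\eta^p|Xw|^p\le C\beta^p\int\big(|X\eta|^p+|u|^{q-p+1}\eta^p\big)w^p ,
\end{equation}
with $C=C(p)$. The same inequality holds for a local solution in $D$ if $\eta$ is supported in $D$.

The next lemma is the standard Moser estimate. We recall its proof to show that the boundary of the cone plays no part in it.

\begin{lemma}\label{lem_moser}
Let $A=\{\frac12<\rho<4\}$, $A'=\{1\le\rho\le2\}$ and $k>Q/p$. If $u$ is a solution of \eqref{eq_main} with $\||u|^{q-p+1}\|_{L^k(A)}\le M$, then
\[
\|u\|_{L^\infty(A')}\le C(\G,p,k,M)\,\|u\|_{L^p(A)} .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be supported in $A$, and put $\vartheta=1-Q/(pk)\in(0,1)$. By H\"older's inequality and interpolation,
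\[
\int|u|^{q-p+1}(\eta w)^p\le M\|\eta w\|_p^{p\vartheta}\|\eta w\|_{p^*}^{p(1-\vartheta)} .
\]
Combining this with \eqref{eq_cacc}, (F2) and Young's inequality, we obtain
\[
\|\eta w\|_{p^*}\le C\beta^{1/\vartheta}\big(\|wX\eta\|_p+\|\eta w\|_p\big).
\]
Choose annuli $A=A_0\supset A_1\supset\dots\supset A'$ and cutoffs supported in $A_j$, equal to one on $A_{j+1}$, with gradient at most $C2^j$. With $\beta_j=(p^*/p)^j$ the last inequality becomes
\[
\|u\|_{L^{p\beta_{j+1}}(A_{j+1})}\le\big(C2^j\beta_j^{1/\vartheta}\big)^{1/\beta_j}\|u\|_{L^{p\beta_j}(A_j)} .
\]
The product of these factors converges, and the lemma follows.
\end{proof}

\section{Integral estimates and the exponent \texorpdfstring{$q_c(Q,p)$}{qc(Q,p)}}\label{sec_stab}

Let
\[
\tau_0=\frac{2q-(p-1)+2\sqrt{q(q-p+1)}}{p-1}
\]
be the larger root of the equation $4q\tau=(p-1)(\tau+1)^2$. Because $q>p-1$, we have $\tau_0>1$ and
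\begin{equation}\label{eq_tau}
4q\tau>(p-1)(\tau+1)^2\qquad\text{for }1\le\tau<\tau_0 .
\end{equation}
The following estimate is due to Farina \cite{Farina} for $p=2$ and to \cite{DFSV} for $p>2$, in Euclidean space. Their proof uses only the chain rule, and we reproduce it in the present setting.

\begin{lemma}\label{lem_stab}
Let $u$ be a solution of \eqref{eq_main} that is stable in $\Omega\setminus\overline{B_{R_0}}$. Let $1\le\tau<\tau_0$ and $\ell=\alpha(q+\tau)$. For every cutoff $\eta$ supported in $\{\rho>R_0\}$,
\[
\int|u|^{q+\tau}\eta^\ell\le C(p,q,\tau)\int|X\eta|^\ell .
\]
\end{lemma}

\begin{proof}
Note that $\ell>p\ge2$. The three integrals
\[
P=\int|u|^{q+\tau}\eta^\ell,\qquad K=\int|u|^{\tau-1}|Xu|^p\eta^\ell,\qquad S=\int|u|^{\tau+p-1}\eta^{\ell-p}|X\eta|^p
\]
are finite. Testing the equation with $|u|^{\tau-1}u\,\eta^\ell$ and using H\"older's inequality gives
\[
\tau K\le P+\ell\,K^{\frac{p-1}p}S^{\frac1p}.
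\]
Now apply stability to $\varphi=|u|^{(\tau-1)/2}u\,\eta^{\ell/2}$. Since $p\ge2$,
\[
qP\le(p-1)\int|Xu|^{p-2}|X\varphi|^2\le\frac{(p-1)(\tau+1)^2}{4}K+CK^{\frac{p-1}p}S^{\frac1p}+CK^{\frac{p-2}p}S^{\frac2p}.
\]
By Young's inequality, for every $\epsilon>0$,
\[
(\tau-\epsilon)K\le P+C_\epsilon S,\qquad qP\le\Big(\frac{(p-1)(\tau+1)^2}{4}+\epsilon\Big)K+C_\epsilon S .
\]
In view of \eqref{eq_tau}, a small $\epsilon$ gives $P\le CS$. Finally, $\frac{\tau+p-1}{q+\tau}=1-\frac p\ell$, so H\"older's inequality gives
\[
S\le P^{1-\frac p\ell}\Big(\int|X\eta|^\ell\Big)^{\frac p\ell}.
\]
The last two bounds prove the lemma.
\end{proof}

\begin{lemma}\label{lem_qc}
One has $q<q_c(Q,p)$ if and only if $\alpha(q+\tau_0)>Q$.
\end{lemma}

\begin{proof}
Since $\alpha q=(p-1)\alpha+p$, the number $y=\alpha\sqrt{q(q-p+1)}$ satisfies $y^2=p^2+p(p-1)\alpha$. In particular $y>p$. Moreover,
\[
(p-1)\,\alpha(q+\tau_0)=p(p-1)\alpha+p(p+1)+2y=(y+1)^2+p-1 .
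\]
Thus $\alpha(q+\tau_0)>Q$ means $y>\sqrt{(p-1)(Q-1)}-1$. The right side is at most $p$ precisely when $(p-1)Q\le p(p+3)$, and then the inequality always holds. In the remaining case, squaring turns it into
\[
\frac{p^2}{q-p+1}=p\alpha>Q-p-2-2\sqrt{\frac{Q-1}{p-1}},
\]
where the right side is positive. By \eqref{eq_qc}, this is $q<q_c(Q,p)$.
\end{proof}

\section{Pointwise decay at infinity}\label{sec_decay}

We shall use the relations
\begin{equation}\label{eq_sigma}
\alpha(q+1)=p(\alpha+1),\qquad \sigma:=p(\alpha+1)-Q .
\end{equation}
The number $\sigma$ is positive, zero or negative according as $q<p^*-1$, $q=p^*-1$ or $q>p^*-1$. The next proposition follows the Euclidean argument of \cite{Farina,DFSV}.

\begin{proposition}\label{prop_decay}
Let $p-1<q<q_c(Q,p)$, and let $u$ be a solution of \eqref{eq_main} that is stable outside a compact set. Then, for some $L>0$,
\begin{equation}\label{eq_typeI}
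|u|\le L\rho^{-\alpha}\qquad\text{almost everywhere in }\G .
\end{equation}
If $q\ge p^*-1$, then in addition $\|\rho^\alpha u\|_{L^\infty(\G\setminus B_R)}\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $u$ be stable in $\Omega\setminus\overline{B_{R_0}}$. By Lemma \ref{lem_qc} we can fix $\tau\in[1,\tau_0)$ with $\alpha(q+\tau)>Q$. For $R\ge8R_0$, the solution $T_Ru$ is stable in $\Omega\setminus\overline{B_{1/8}}$. Apply Lemma \ref{lem_stab} to it with a fixed cutoff that is supported in $\{\frac14\le\rho\le5\}$ and equals one on $A$. This gives
\[
\int_A|T_Ru|^{q+\tau}\le C
\]
uniformly in $R$. Hence $|T_Ru|^{q-p+1}$ is bounded in $L^k(A)$ for $k=\alpha(q+\tau)/p>Q/p$. By Lemma \ref{lem_moser},
\begin{equation}\label{eq_sup}
\|T_Ru\|_{L^\infty(A')}\le C\|T_Ru\|_{L^p(A)}\le C .
\end{equation}
Together with the local boundedness of $u$, this proves \eqref{eq_typeI}.

Now let $q\ge p^*-1$ and $s=Q/\alpha$. By \eqref{eq_sigma} and Lemma \ref{lem_qc}, we have $1\le s-q<\tau_0$. Lemma \ref{lem_stab} therefore applies with $\tau=s-q$ and $\ell=Q$. For the cutoff $\eta=(1-\eta_{2R_0})\eta_R$, the integral $\int|X\eta|^Q$ is bounded independently of $R$. Letting $R\to\infty$ we find $u\in L^s(\G)$. As $s>p$ and $\alpha s=Q$,
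\[
\|T_Ru\|_{L^p(A)}\le C\|T_Ru\|_{L^s(A)}=C\|u\|_{L^s(\delta_RA)}\longrightarrow0 .
\]
The first inequality in \eqref{eq_sup} now gives the last assertion.
\end{proof}

\section{From small decay to finite energy}\label{sec_energy}

In the supercritical range, the bound \eqref{eq_typeI} is too weak to make $u/\rho$ belong to $L^p$. We show that a small constant at infinity is enough. The part of $\int|u|^p\rho^{-p}$ above the level $2t$ is controlled by a small multiple of the part above the level $t$, and the latter grows at most like a power of $1/t$.

\begin{proposition}\label{prop_iter}
Define $\varepsilon_*>0$ by
\begin{equation}\label{eq_eps}
(2C_H)^p\,\varepsilon_*^{\,q-p+1}=\kappa,\qquad \kappa:=2^{-1-(Q-p)/\alpha}.
\end{equation}
If a solution $u$ of \eqref{eq_main} satisfies \eqref{eq_small}, then \eqref{eq_typeI} holds and $\|u\|_*<\infty$.
\end{proposition}

\begin{proof}
Fix $R$ such that $|u|\le\varepsilon_*\rho^{-\alpha}$ almost everywhere outside $B_R$. As $u$ is locally bounded, it is bounded and satisfies \eqref{eq_typeI} for some $L$. For $t>0$ put
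\[
a(t)=\int_{\{|u|>t\}}\frac{|u|^p}{\rho^p}.
\]

\emph{Step 1: a polynomial bound.} Up to a null set, $\{|u|>t\}$ is contained in the ball of radius $(L/t)^{1/\alpha}$. Since $p<Q$,
\begin{equation}\label{eq_poly}
a(t)\le C\,t^{-(Q-p)/\alpha},
\end{equation}
with $C$ independent of $t$.

\emph{Step 2: a recursive inequality.} The function $v=\operatorname{sgn}(u)(|u|-t)_+$ is bounded, compactly supported, and belongs to $W_0^{1,p}(\Omega)$. We test the equation with $v$. Outside $B_R$ we have $|u|^{q-p+1}\le\varepsilon_*^{\,q-p+1}\rho^{-p}$, so
\[
\int|Xv|^p=\int|u|^q|v|\le\int_{\{|u|>t\}}|u|^{q+1}\le\int_{B_R}|u|^{q+1}+\varepsilon_*^{\,q-p+1}a(t).
\]
On $\{|u|>2t\}$ we have $|u|\le2|v|$. By \eqref{eq_hardy} and \eqref{eq_eps}, it follows that
\begin{equation}\label{eq_rec}
a(2t)\le2^p\|v\|_*^p\le(2C_H)^p\int|Xv|^p\le C_1+\kappa\,a(t),
\end{equation}
where $C_1=(2C_H)^p\int_{B_R}|u|^{q+1}$ does not depend on $t$.

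\emph{Step 3: iteration.} Apply \eqref{eq_rec} $j$ times, and then use \eqref{eq_poly} and $\kappa\le\frac12$:
\[
a(t)\le2C_1+\kappa^ja(2^{-j}t)\le2C_1+C\,2^{-j}\,t^{-(Q-p)/\alpha}.
\]
Letting $j\to\infty$ gives $a(t)\le2C_1$ for every $t>0$. Letting $t\to0$ gives $\|u\|_*^p\le2C_1$.
\end{proof}

Let $\mathcal D$ be the vector space of functions $v$ such that $\|v\|_*+\|Xv\|_p<\infty$ and $\zeta v\in W_0^{1,p}(\Omega)$ for all $\zeta\in C_c^\infty(\G)$. It is invariant under every $T_\lambda$.

\begin{lemma}\label{lem_energy}
Let $u$ be a solution of \eqref{eq_main} that satisfies \eqref{eq_typeI} and $\|u\|_*<\infty$. Then $u$ has finite energy, \eqref{eq_weak} holds for every $\varphi\in\mathcal D$, and
\begin{equation}\label{eq_nehari}
\int|Xu|^p=\int|u|^{q+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_typeI}, $|u|^{q-p+1}\le C\rho^{-p}$. Hence $u\in L^{q+1}(\G)$, and \eqref{eq_cacc} with $\beta=1$ gives $\int\eta_R^p|Xu|^p\le C\|u\|_*^p$ for all $R$. Thus $u$ has finite energy and $u\in\mathcal D$.

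If $\varphi\in\mathcal D$, then $X(\eta_R\varphi)\to X\varphi$ in $L^p$, because $|\varphi X\eta_R|\le2\rho^{-1}|\varphi|\mathbf 1_{\{\rho\ge R\}}$. Also $|u|^q|\varphi|\le C(|u|/\rho)^{p-1}|\varphi|/\rho$ is integrable. We may therefore test with $\eta_R\varphi$ and let $R\to\infty$. The choice $\varphi=u$ gives \eqref{eq_nehari}.
\end{proof}

\section{The Pohozaev identity and the proof of Theorems \ref{thm_main} and \ref{thm_gap}}\label{sec_poho}

\begin{proposition}\label{prop_poho}
Assume \eqref{eq_step}. Let $u$ be a solution of \eqref{eq_main} that satisfies \eqref{eq_typeI} and $\|u\|_*<\infty$. Then
\begin{equation}\label{eq_poho}
\frac{Q-p}{p}\int|Xu|^p=\frac{Q}{q+1}\int|u|^{q+1}.
\end{equation}
In particular, $u=0$ if $q\ne p^*-1$.
\end{proposition}

\begin{proof}
For $h>0$ let $u_h=T_{e^h}u$. This is a solution in the same cone, and it satisfies \eqref{eq_typeI} with the same $L$. Put
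\[
I(v)=\frac1p\int|Xv|^p,\qquad F(v)=\frac1{q+1}\int|v|^{q+1},\qquad E=I-F .
\]
By \eqref{eq_sigma} and a change of variables,
\begin{equation}\label{eq_scale}
\|u_h\|_*^p=e^{\sigma h}\|u\|_*^p,\qquad E(u_h)=e^{\sigma h}E(u).
\end{equation}
Lemma \ref{lem_energy} applies to both $u$ and $u_h$, so both equations can be tested with $\phi_h=u_h-u\in\mathcal D$. With $f(t)=|t|^{q-1}t$, define
\[
\omega(h)=\|\phi_h\|_*,\qquad \Gamma(h)=\int\big(f(u_h)-f(u)\big)\phi_h .
\]
In what follows $0<h\le1$, and constants may depend on $u$ but not on $h$.

\emph{Step 1: the energy changes at second order.} The convexity of $I$ and the two equations give
\[
\int f(u)\phi_h\le I(u_h)-I(u)\le\int f(u_h)\phi_h .
\]
By the convexity of $F$, the difference $F(u_h)-F(u)$ lies between the same two numbers. Hence
\begin{equation}\label{eq_EG}
|E(u_h)-E(u)|\le\Gamma(h).
\end{equation}
Let $M=\max\{|u|,|u_h|\}$. By \eqref{eq_typeI}, $M^{q-1}\le C\rho^{-p}M^{p-2}$. So H\"older's inequality and \eqref{eq_scale} give
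\begin{equation}\label{eq_Gomega}
\Gamma(h)\le q\int M^{q-1}\phi_h^2\le C\int\Big(\frac M\rho\Big)^{p-2}\Big(\frac{\phi_h}{\rho}\Big)^2\le C\,\omega(h)^2 .
\end{equation}

\emph{Step 2: a second-difference inequality.} Subtract the equations of $u_h$ and $u$, test with $\phi_h$, and use \eqref{eq_mono} and \eqref{eq_Gomega}. This gives
\[
\|X\phi_h\|_p^p\le2^{p-2}\,\Gamma(h)\le C\,\omega(h)^2 .
\]
On the other hand,
\[
u_{2h}-2u_h+u=T_{e^h}\phi_h-\phi_h=e^{\alpha h}\big(\phi_h\circ\delta_{e^h}-\phi_h\big)+(e^{\alpha h}-1)\phi_h .
\]
We estimate the first term by \eqref{eq_dil} and the second by \eqref{eq_hardy}. Since $h\le h^{1/r}$,
\[
\|u_{2h}-2u_h+u\|_*\le Ch^{1/r}\|X\phi_h\|_p\le Ch^{1/r}\omega(h)^{2/p}.
\]
The identity $2\phi_h=\phi_{2h}-(u_{2h}-2u_h+u)$ now yields
\begin{equation}\label{eq_second}
2\,\omega(h)\le\omega(2h)+Ch^{1/r}\omega(h)^{2/p}.
\end{equation}

\emph{Step 3: an exponent larger than $1/2$.} For $p>2$, condition \eqref{eq_step} says that $\frac{p}{r(p-2)}>\frac12$. Fix $\theta\in(\frac12,1)$, with $\theta\le\frac p{r(p-2)}$ if $p>2$. Then fix $\epsilon>0$ with $2-\epsilon>2^\theta$. For all small $h$ we have
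\[
Ch^{1/r}\omega(h)^{2/p}\le\epsilon\,\omega(h)+C_\epsilon h^\theta .
\]
For $p>2$ this is Young's inequality with exponents $\frac p2$ and $\frac p{p-2}$. For $p=2$ it holds as soon as $Ch^{1/r}\le\epsilon$.

Let $h_j=2^{-j}$ and $y_j=h_j^{-\theta}\omega(h_j)$. For large $j$, \eqref{eq_second} gives
\[
(2-\epsilon)\,y_{j+1}\le2^\theta y_j+C_\epsilon .
\]
Since $2^\theta<2-\epsilon$, the sequence $(y_j)$ is bounded.

\emph{Step 4: conclusion.} By \eqref{eq_scale}, \eqref{eq_EG}, \eqref{eq_Gomega} and Step 3,
\[
|e^{\sigma h_j}-1|\,|E(u)|\le Ch_j^{2\theta}.
\]
Dividing by $h_j$ and using $2\theta>1$, we get $\sigma E(u)=0$. By \eqref{eq_nehari},
\[
E(u)=\Big(\frac1p-\frac1{q+1}\Big)\int|u|^{q+1},
\]
and $q+1>p$. If $q\ne p^*-1$, then $\sigma\ne0$, so $u=0$ and \eqref{eq_poho} is trivial. If $q=p^*-1$, then \eqref{eq_poho} is the same as \eqref{eq_nehari}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_gap}]
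Take $\varepsilon_*$ from \eqref{eq_eps}. Proposition \ref{prop_iter} and Lemma \ref{lem_energy} show that $u$ has finite energy. The last assertion follows from Proposition \ref{prop_poho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $p^*-1<q<q_c(Q,p)$, the limit in \eqref{eq_small} is zero by Proposition \ref{prop_decay}, and Theorem \ref{thm_gap} gives $u=0$.

If $p-1<q<p^*-1$, Proposition \ref{prop_decay} gives \eqref{eq_typeI}. Here $p<Q<p(\alpha+1)$ and $u$ is bounded near the origin, so $\|u\|_*<\infty$. Proposition \ref{prop_poho} gives $u=0$.
\end{proof}

\begin{remark}
Condition \eqref{eq_step} was used only in Step 3 of Proposition \ref{prop_poho}. Thus, in any step and for all $2\le p<Q$, solutions stable outside a compact set have finite energy when $q<q_c(Q,p)$. We have not proved that they vanish when $r\ge3$ and $p\ge\frac{2r}{r-2}$.
\end{remark}

\section{Universal bounds and the range \texorpdfstring{$q\ge q_c(Q,p)$}{q>=qc(Q,p)}}\label{sec_beyond}

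In this section local solutions are identified with their continuous representatives.

\subsection{Compactness and the proof of Corollary \ref{cor_bound}}

\begin{lemma}\label{lem_compact}
Let $D_j$ be open sets that increase to $D$. Let $v_j$ be a local solution in $D_j$ of Morse index at most $k$, and assume that $(v_j)$ is locally uniformly bounded in $D$. Then a subsequence converges, locally uniformly and in $W^{1,p}_\loc(D)$, to a local solution in $D$ of Morse index at most $k$.
\end{lemma}

\begin{proof}
By (F4), a subsequence converges locally uniformly to a function $v$. By \eqref{eq_cacc}, the gradients are bounded in $L^p_\loc(D)$. Let $\eta$ be a cutoff supported in $D$. Testing the difference of two equations with $(v_i-v_j)\eta$ and using \eqref{eq_mono}, we get
\[
\int\eta\,|Xv_i-Xv_j|^p\le C_\eta\sup_{\operatorname{supp}\eta}|v_i-v_j|\longrightarrow0 .
\]
So the convergence holds in $W^{1,p}_\loc(D)$, and $v$ is a local solution.

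The coefficients of the gradient terms in $\cQ_{v_j}$ are continuous functions of $Xv_j$, bounded by $C|Xv_j|^{p-2}$. They converge in $L^1_\loc(D)$ by Vitali's theorem. Hence $\cQ_{v_j}\to\cQ_v$ on each finite-dimensional subspace of $C_c^\infty(D)$. If $\cQ_v$ is negative definite on such a subspace, so is $\cQ_{v_j}$ for large $j$, and the dimension is at most $k$.
\end{proof}

The next lemma is the rescaling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}.

\begin{lemma}\label{lem_univ}
Suppose that every entire solution of Morse index at most $k$ is zero. Then there is $C$ such that
\[
|u(x_0)|\le CR^{-\alpha}
\]
for every local solution $u$ of Morse index at most $k$ in a ball $B(x_0,2R)$. The same implication holds when all solutions in the hypothesis and in the conclusion are required to be nonnegative.
\end{lemma}

\begin{proof}
Suppose $u(x_0)\ne0$, and let $x_1$ maximize $(R-d(x_0,x))|u(x)|^{1/\alpha}$ over $\overline{B(x_0,R)}$. Put
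\[
\lambda=|u(x_1)|^{-1/\alpha},\qquad N=\frac{R-d(x_0,x_1)}{2\lambda}\ge\frac R2|u(x_0)|^{1/\alpha}.
\]
If $d(x,x_1)<N\lambda$, then $R-d(x_0,x)\ge N\lambda$, and maximality gives $|u(x)|^{1/\alpha}\le2/\lambda$. Thus
\[
v(y)=\lambda^\alpha u(x_1\cdot\delta_\lambda y)
\]
is a local solution in $B_N$ of Morse index at most $k$, with $|v(0)|=1$ and $|v|\le2^\alpha$.

If the estimate failed, we would obtain such functions with $N\to\infty$. Lemma \ref{lem_compact} would then produce a nonzero entire solution of Morse index at most $k$, contrary to the hypothesis. The construction preserves nonnegativity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bound}]
By Theorem \ref{thm_main} the hypothesis of Lemma \ref{lem_univ} holds. Apply that lemma with $x_0=x$ and $2R=d(x,\G\setminus D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_reduce}}

\begin{proof}[Proof of {\rm(i)}]
Let $u\ne0$ be an entire solution that is stable outside $\overline{B_{R_0}}$. If a nonzero stable entire solution exists, there is nothing to prove. Otherwise Lemma \ref{lem_univ} holds with $k=0$. Applying it in the balls $B(x,\rho(x)/2)$ with $\rho(x)>2R_0$, we see that $u$ satisfies \eqref{eq_typeI}.

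By Theorem \ref{thm_gap}, $u$ does not satisfy \eqref{eq_small}. So there are points $x_j$ with
\[
R_j=\rho(x_j)\to\infty,\qquad R_j^\alpha|u(x_j)|\ge\varepsilon_*/2 .
\]
The solutions $T_{R_j}u$ are bounded by $L\rho^{-\alpha}$ and are stable in $\{\rho>R_0/R_j\}$. By Lemma \ref{lem_compact}, a subsequence converges to a stable local solution $U$ in $\G\setminus\{0\}$ with
\begin{equation}\label{eq_U}
|U|\le L\rho^{-\alpha},\qquad\max_{\{\rho=1\}}|U|\ge\varepsilon_*/2 .
\end{equation}
This proves (i).
\end{proof}

For (ii) we use the concave truncation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR} and the uniqueness argument for singular stable solutions of Brezis and V\'azquez \cite{BV}. For cylindrical homogeneous solutions on $\Hn$, a related passage from singular to entire stable solutions is \cite[Prop.~1.2]{Shi}.

\begin{proof}[Proof of {\rm(ii)}]
Only one implication needs proof. Let $u>0$ be an entire solution that is stable outside a compact set, and assume that no positive stable entire solution exists. By (F4), the nonnegative version of Lemma \ref{lem_univ} then holds with $k=0$. The proof of (i) gives a stable local solution $U\ge0$ in $\G\setminus\{0\}$ that satisfies \eqref{eq_U}. By (F4), $U>0$ there. We shall show that $U$ is a stable entire solution, which is a contradiction.

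\emph{Step 1: extension across the origin.} Since $q>2^*-1$, we have $2\alpha+2<Q$. By \eqref{eq_cacc} and \eqref{eq_U},
\[
\int_{B_{2t}\setminus B_t}\big(|XU|^2+U^2\rho^{-2}\big)\le Ct^{Q-2\alpha-2}\qquad\text{for all }t>0 .
\]
Summing over dyadic $t$ shows that $|XU|$ and $U/\rho$ are square integrable near the origin. Moreover $\|UX\eta_t\|_2\to0$ as $t\to0$. Hence $U\in W^{1,2}_\loc(\G)$.

Because $\|X\eta_t\|_2\to0$, the space $C_c^\infty(B\setminus\{0\})$ is dense in $W_0^{1,2}(B)$ for every ball $B$ centered at the origin. Hardy's inequality extends to $W_0^{1,2}(B)$ by density. Together with $U^{q-1}\le C\rho^{-2}$, it shows that $\int U^q\varphi$ and $\int U^{q-1}\varphi^2$ depend continuously on $\varphi\in W_0^{1,2}(B)$. Therefore
\begin{equation}\label{eq_Uweak}
\int XU\cdot X\varphi=\int U^q\varphi,\qquad q\int U^{q-1}\varphi^2\le\int|X\varphi|^2\qquad\text{for all }\varphi\in W_0^{1,2}(B).
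\end{equation}
It remains to prove that $U$ is bounded near the origin.

\emph{Step 2: bounded stable solutions below $U$.} For $\epsilon>0$ let
\[
\Phi_\epsilon(t)=t\,(1+\epsilon t^{q-1})^{-\frac1{q-1}},\qquad t\ge0 .
\]
This function is bounded and concave, with $0<\Phi_\epsilon'\le1$ and $\Phi_\epsilon'(t)\,t^q=\Phi_\epsilon(t)^q$. Put $U_\epsilon=\Phi_\epsilon(U)\le U$. For $0\le\varphi\in C_c^\infty(B_1\setminus\{0\})$,
\[
\int XU_\epsilon\cdot X\varphi=\int XU\cdot X\big(\Phi_\epsilon'(U)\varphi\big)-\int\Phi_\epsilon''(U)|XU|^2\varphi\ge\int U_\epsilon^q\varphi .
\]
By density, $U_\epsilon$ is a bounded weak supersolution in $B_1$.

Starting from $v^0=U_\epsilon$, solve the linear problems
\[
-\Delta_2v^{j+1}=(v^j)^q\ \text{ in }B_1,\qquad v^{j+1}-U_\epsilon\in W_0^{1,2}(B_1).
\]
The weak maximum principle gives $0\le v^{j+1}\le v^j$, and the sequence is bounded in $W^{1,2}(B_1)$. Its limit $v_\epsilon$ is a local solution in $B_1$ with
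\[
0\le v_\epsilon\le U_\epsilon,\qquad v_\epsilon-U_\epsilon\in W_0^{1,2}(B_1).
\]
Since $v_\epsilon\le U$, \eqref{eq_Uweak} shows that $v_\epsilon$ is stable in $B_1$. By Lemma \ref{lem_univ},
\begin{equation}\label{eq_veps}
v_\epsilon\le C\quad\text{in }B_{1/2},
\end{equation}
with $C$ independent of $\epsilon$.

\emph{Step 3: the limit $\epsilon\to0$.} By dominated convergence, $U_\epsilon\to U$ in $W^{1,2}(B_1)$. Testing the equation of $v_\epsilon$ with $v_\epsilon-U_\epsilon\le0$ gives
\[
\|X(v_\epsilon-U_\epsilon)\|_{L^2(B_1)}\le\|XU_\epsilon\|_{L^2(B_1)}\le\|XU\|_{L^2(B_1)} .
\]
By (F2), along a sequence, $v_\epsilon$ converges weakly in $W^{1,2}(B_1)$ and almost everywhere to a function $v$. We have $0\le v\le U$ and $w:=U-v\in W_0^{1,2}(B_1)$. By dominated convergence, $-\Delta_2v=v^q$ in $B_1$. As in Step 1, this equation may be tested with any element of $W_0^{1,2}(B_1)$.

Subtract it from the equation of $U$ and test with $w$. Convexity and \eqref{eq_Uweak} give
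\[
\int_{B_1}|Xw|^2=\int_{B_1}(U^q-v^q)\,w\le q\int_{B_1}U^{q-1}w^2\le\int_{B_1}|Xw|^2 .
\]
Equality must hold throughout. But $U^q-v^q<qU^{q-1}w$ wherever $w>0$, so $w=0$. Thus $U=v$, and \eqref{eq_veps} shows that $U$ is bounded in $B_{1/2}$. With \eqref{eq_Uweak} and (F4), $U$ is a positive stable entire solution, and we have the contradiction.
\end{proof}

\section{The Folland--Stein exponent and the Morse index of the extremals}\label{sec_crit}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Since $p^*-1<q_c(Q,p)$, the first assertion follows from Proposition \ref{prop_decay} and the first part of Theorem \ref{thm_gap}.

For the second we use a theorem of Vassilev \cite{Vassilev}, proved for $p=2$ in \cite{GV}. On every Carnot group and for $1<p<Q$, the infimum of $\|Xv\|_p/\|v\|_{p^*}$ over the completion of $C_c^\infty(\G)$ in the norm $\|Xv\|_p$ is attained by a nonnegative bounded function. A positive multiple $U$ of this function is an entire solution with $\|XU\|_p^p=\|U\|_{p^*}^{p^*}$. By (F4), $U>0$.

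Let $\varphi\in C_c^\infty(\G)$ satisfy $\int U^q\varphi=0$, and put
\[
a(t)=\int|X(U+t\varphi)|^p,\qquad b(t)=\int|U+t\varphi|^{p^*}.
\]
Both functions are of class $C^2$, because $p^*>p\ge2$. We have $a(0)=b(0)$, and the equation gives $a'(0)=b'(0)=0$. The quotient $a/b^{p/p^*}$ has a minimum at $t=0$, so
\[
0\le a''(0)-\frac p{p^*}\,b''(0)=p\,\cQ_U(\varphi).
\]
Thus $\cQ_U$ is nonnegative on a subspace of codimension one in $C_c^\infty(\G)$, and the Morse index of $U$ is at most one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_low}]
Here $q_c(Q,p)=+\infty$, so Theorem \ref{thm_main} excludes every $q\ne p^*-1$. For $q=p^*-1$, the solution given by Theorem \ref{thm_crit} has finite Morse index and is therefore stable outside a compact set.
\end{proof}

\end{document}
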